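\documentclass[letterpaper,12pt]{amsart}
\title{Maximal Matroids with Complete Bipartite Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\nul}{nul}

\begin{document}

\begin{abstract}
Jackson and Tanigawa conjectured that there is a unique maximal matroid on the edges of $K_n$ in which every copy of $K_{a,b}$ with $a+b=t+2$ is a circuit. We show that this is true if and only if $t\leq 8$ or $n\leq t+2$. We also prove that there is a unique maximal abstract $d$-rigidity matroid on $K_n$ whenever $n\leq d+13$, and we give a formula for its rank function. The proofs use skew-symmetric stresses supported on cliques, a commutator argument for four general subspaces, and the relaxation of a circuit-hyperplane.
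\end{abstract}

\maketitle

\section{Introduction}

Matroids on a common ground set are compared in the weak order, where $M\preceq N$ if every independent set of $M$ is independent in $N$. Several basic questions in rigidity theory ask whether a class of matroids with prescribed circuits has a unique maximal element \cite{JT2024}. The first of these is Graver's conjecture \cite{Graver1991} that there is a unique maximal abstract $d$-rigidity matroid on the edges of the complete graph $K_n$. Graver's candidate, the generic rigidity matroid, is not the greatest element in general when $d\geq4$, and Whiteley \cite{Whiteley1996} proposed the generic cofactor matroid in its place. Uniqueness was proved for $d\leq 2$ by Graver and for $d=3$ by Clinch, Jackson, and Tanigawa \cite{CJT1}. In arbitrary dimension it was proved for $n\leq d+6$; see Grasegger, Guler, Jackson, and Nixon \cite{GGJN} and Jackson and Tanigawa \cite{JT2025}.

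This paper concerns a dual form of the problem. Put $t=n-d-1$. Brakensiek, Dhar, Gao, Gopi, and Larson \cite{BDGGL} showed that the dual of the generic rigidity matroid is represented by the pairwise symmetric products of $n$ generic vectors in $t$-space. In this matroid, and in the dual of every abstract $d$-rigidity matroid, each copy of $K_{a,b}$ with $a+b=t+2$ is a circuit. Jackson and Tanigawa showed that prescribing only the stars $K_{1,t+1}$ as circuits does not give a unique maximal matroid when $t\geq4$. They conjectured that prescribing all of these complete bipartite graphs always does \cite[Conjecture 2.11]{JT2025}. This would imply Graver's uniqueness conjecture in every dimension.

Our main result, Theorem \ref{thm:bipartite}, decides the conjecture of Jackson and Tanigawa for all $n$ and $t$: it holds exactly when $t\leq8$ or $n\leq t+2$. The positive part rests on Theorem \ref{thm:clique}, which constructs the unique maximal abstract $d$-rigidity matroid for all $d$ and all $n\leq d+13$. Thus for $9\leq t\leq12$ and $n\geq t+3$, Graver's uniqueness statement is true although its proposed strengthening is false. The rank formula we obtain is a count over families of cliques, of the kind proposed by Dress in dimension three and established there for the cofactor matroid in \cite{CJT2}. To prove that it defines a matroid we use Kalai's hyperconnectivity \cite{Kalai1985} and Whiteley's theorem on scene analysis \cite{Whiteley1989}. We do not settle Graver's conjecture for $n\geq d+14$, and we do not identify our matroid with the cofactor matroid.

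\section{Stresses on Families of Cliques}

In this section, we recall the properties of abstract rigidity matroids that we need, and we attach a space of stresses to each family of cliques. We then show that families in which no two cliques can be merged have very few members when $n-d$ is small.

Fix $d\geq1$ and a set $V$ of $n\geq d+1$ vertices, and let $t=n-d-1$. We identify a graph on $V$ with its edge set. For $U\subseteq V$, let $K(U)$ be the complete graph on $U$, and let $\overline{G}=K(V)\setminus G$. For a family $\cU$ of subsets of $V$, let $K(\cU)=\bigcup_{U\in\cU}K(U)$. We write $x_+=\max(x,0)$. The \emph{nullity} of $G$ in a matroid $M$ is $\nul_M(G)=|G|-r_M(G)$. It is a supermodular function of $G$.

\begin{defn}
An \emph{abstract $d$-rigidity matroid} is a matroid on $K(V)$ of rank $dn-\binom{d+1}{2}$ in which every copy of $K_{d+2}$ is a circuit.
\end{defn}

The dual of such a matroid $M$ has rank $\binom{t+1}{2}$, and its rank function is
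\begin{equation}\label{eq:dual}
r_{M^*}(\overline G)=\binom{t+1}{2}-\nul_M(G).
\end{equation}
The following facts come from \cite{GSS,Nguyen2010,JT2025}.

\begin{thm}\cite[Theorem 2.1 and Lemma 2.2]{JT2025}\label{thm:axioms}
A matroid on $K(V)$ of rank $dn-\binom{d+1}{2}$ is an abstract $d$-rigidity matroid if and only if every copy of $K_{1,t+1}$ is a cocircuit. In that case, every copy of $K_{a,b}$ with $a,b\geq1$ and $a+b=t+2$ is a cocircuit.
\end{thm}

A circuit and a cocircuit cannot meet in exactly one element. Hence every vertex of a circuit in an abstract $d$-rigidity matroid has degree at least $d+1$ in that circuit.

A graph is \emph{chordal} if it has no induced cycle of length at least four. Equivalently, $V$ has an ordering $v_1,\ldots,v_n$ in which the earlier neighbors of each $v_i$ form a clique. Given such an ordering, we write $b_i$ for the number of earlier neighbors of $v_i$. A clique contains at most one edge of an induced cycle of length at least four, so \emph{every union of at most three cliques is chordal}.

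\begin{lemma}\label{lem:chordal}
Let $M$ be an abstract $d$-rigidity matroid. Joining a new vertex to a clique with $b$ vertices increases the rank of a graph by $\min(b,d)$. In particular, if $G$ is chordal, then $\nul_M(G)=\sum_i(b_i-d)_+$, which does not depend on $M$.
\end{lemma}

\begin{proof}
The first $\min(b,d)$ new edges lie in no circuit, by the degree condition. Each further edge completes a copy of $K_{d+2}$.
\end{proof}

We will do linear algebra in one particular abstract rigidity matroid. Choose vectors $p_v\in\cc^d$, for $v\in V$, whose coordinates are algebraically independent over $\qq$. The \emph{hyperconnectivity matroid} $\cH$ represents the edge $uv$ by
$$e_u\otimes p_v-e_v\otimes p_u\in\cc^V\otimes\cc^d.$$
It is an abstract $d$-rigidity matroid \cite{Kalai1985}. For $U\subseteq V$, let
$$D(U)=\Big\{\alpha\in\cc^V \ \Big|\ \alpha\mbox{ is supported on $U$ and }\sum_v\alpha_vp_v=0\Big\}.$$
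This space has dimension $(|U|-d)_+$, and $D(U)\cap D(U')=D(U\cap U')$. Comparing dimensions gives
\begin{equation}\label{eq:glue}
D(U)+D(U')=D(U\cup U')\quad\mbox{ if } |U\cap U'|\geq d.
\end{equation}

A \emph{stress} is a skew-symmetric $V\times V$ matrix whose columns lie in $D(V)$. The stresses supported on $G$ are the linear relations among the vectors representing $G$, so they form a space of dimension $\nul_\cH(G)$. The stresses supported on $K(U)$ form the space $\Sigma(U)=\bigwedge^2D(U)$. For a family $\cU$ we put
$$\Sigma(\cU)=\sum_{U\in\cU}\Sigma(U).$$

Dually, a \emph{motion} of a graph $G\subseteq K(W)$ assigns a linear form $m_v$ on $\cc^d$ to each $v\in W$, so that $m_u(p_v)=m_v(p_u)$ for all $uv\in G$. An edge of $K(W)$ lies in the $\cH$-closure of $G$ if and only if every motion satisfies its equation. We say that $W$ is \emph{rigid} in a graph $G$ if $G\cap K(W)$ spans $K(W)$ in $\cH$.

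\begin{lemma}\label{lem:rigid}
Every motion of $K(S)$ with $|S|\geq d$ has the form $m_v=B(p_v,\cdot)$ for a unique symmetric bilinear form $B$. If $|W|\geq d+1$ and $D(W)$ is a sum of spaces $D(S)$, where the sets $S\subseteq W$ are cliques of $G$, then $W$ is rigid in $G$.
\end{lemma}

\begin{proof}
For $\alpha\in D(S)$ and $v\in S$ we have $\sum_u\alpha_um_u(p_v)=m_v(\sum_u\alpha_up_u)=0$. These $p_v$ span $\cc^d$, so $\sum_u\alpha_um_u=0$. Thus $m_u=B(p_u,\cdot)$ for a unique bilinear form $B$, and the motion equations say that $B$ is symmetric.

For the second statement, a motion of $G\cap K(W)$ annihilates each $D(S)$ and hence $D(W)$. It is therefore given on all of $W$ by one bilinear form. This form is symmetric, because at least one of the cliques has more than $d$ vertices.
\end{proof}

For a set $S$ of size $d+1$, let $\alpha_S$ be the generator of $D(S)$ given by Cramer's rule. Its support is $S$. The next result is a case of Whiteley's theorem on generic scenes. We include its short proof.

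\begin{prop}\cite{Whiteley1989}\label{prop:hall}
Let $S_1,\ldots,S_j$ be sets of size $d+1$. If any $i\geq1$ of them cover at least $d+i$ vertices, then $\alpha_{S_1},\ldots,\alpha_{S_j}$ are linearly independent. Consequently, if these vectors are minimally dependent and $W=S_1\cup\cdots\cup S_j$, then $|W|=d+j-1$ and any $j-1$ of them span $D(W)$.
\end{prop}

\begin{proof}
Take a generic $j\times n$ matrix whose $i$th row has support $S_i$. By Hall's theorem, it has rank $j$ after any $d$ columns are deleted. So its kernel projects onto any $d$ coordinates. Choosing $d$ general vectors in the kernel gives points $q_v\in\cc^d$, any $d$ of which are linearly independent. Up to nonzero scalars, the rows of the matrix are the vectors $\alpha_{S_i}$ for the points $q_v$. These vectors are independent, so they are also independent for the generic points $p_v$.

In a minimally dependent collection, every proper subcollection satisfies the covering condition, so $|W|\leq d+j-1$. Since $D(W)$ contains $j-1$ independent vectors, equality holds.
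\end{proof}

\begin{defn}
Let $\cU$ be a family of subsets of $V$, each of size at least $d+2$. It is \emph{admissible} if every nonempty subfamily $\cU'$ satisfies
$$\sum_{U\in\cU'}(|U|-d)\ \leq\ \Big|\bigcup_{U\in\cU'}U\Big|-d.$$
It is \emph{reduced} if no set containing two members of $\cU$ is rigid in $K(\cU)$. The empty family is both admissible and reduced.
\end{defn}

Each $D(U)$ has a basis of vectors $\alpha_S$, obtained by fixing $d$ vertices of $U$ and adding one more in all possible ways. In the next two proofs we fix such a basis for each member of $\cU$.

\begin{cor}\label{cor:admissible}
A family $\cU$ of sets of size at least $d+2$ is admissible if and only if the sum of the spaces $D(U)$ is direct. In this case $\dim\Sigma(\cU)=\sum_{U\in\cU}\binom{|U|-d}{2}$.
\end{cor}

\begin{proof}
If the sum is direct, the inequalities and the dimension formula are immediate. Otherwise, take a minimally dependent collection of $j$ basis vectors. Let $W$ be the union of their supports, and let $\cU'$ consist of the members that contribute to the collection. Then
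$$|W|-d=j-1<\sum_{U\in\cU'}(|U\cap W|-d).$$
Adding the vertices of the sets $U\setminus W$ shows that $\cU'$ violates admissibility.
\end{proof}

\begin{lemma}\label{lem:reduced}
Let $\cU$ be a reduced family with $k$ members.
\begin{enumerate}
\item The family $\cU$ is admissible.
\item If $|S|\geq d+1$ and $D(S)\subseteq\sum_{U\in\cU}D(U)$, then $S$ is contained in a member of $\cU$.
\item In any subfamily with at most three members, all but at most one of the members meet the union of the others in fewer than $d$ vertices.
\item If $k\geq3$, then $\sum_{U\in\cU}(|U|-d)\leq t-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that a collection of basis vectors that includes vectors from two different members $U,U'$ cannot span a space of the form $D(W)$. If it did, $W$ would meet both $U$ and $U'$ in more than $d$ vertices. Then $W\cup U\cup U'$ would be rigid by (\ref{eq:glue}) and Lemma \ref{lem:rigid}. For the same reason, two members share fewer than $d$ vertices.

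A minimally dependent collection of basis vectors involves two members, and it spans a space $D(W)$ by Proposition \ref{prop:hall}. So there is no such collection, which proves (1).

For (2), suppose first that $|S|=d+1$. The vector $\alpha_S$ and the basis vectors in its expansion are minimally dependent, so those basis vectors span a space $D(W)$. They therefore come from a single member, which must contain $S$. For larger $S$, apply this to all its subsets of size $d+1$. Two such subsets with $d$ common vertices lie in the same member, and hence they all do.

For (3), let $C$ be the set of vertices lying in at least two members of the subfamily. Any two of them lie in a common member, so $C$ is a clique of $K(\cU)$. If two members $U,U'$ each met $C$ in at least $d$ vertices, then $U\cup U'\cup C$ would be rigid, again by (\ref{eq:glue}) and Lemma \ref{lem:rigid}.

For (4), let $W$ be the union of all members, and let $s$ be the codimension of $\bigoplus D(U)$ in $D(W)$. Since $\dim D(W)\leq t+1$, it suffices to show that $s\geq2$. The set $W$ is not rigid, so $s\geq1$. Suppose that $s=1$. The annihilator of $\bigoplus D(U)$ in $\cc^W$ is then spanned by the linear functions of $p_v$ and one further function $y$. On each member $U$ we have $y_v=h_U(p_v)$ for a linear form $h_U$. These forms are distinct. Indeed, $h_U=h_{U'}$ would put $D(U\cup U')$ inside the direct sum, so that $U\cup U'$ would lie in one member by (2).

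Choose a motion $m$ of $K(\cU)$ that is not a motion of $K(W)$. It annihilates each $D(U)$, so
$$m_v=B(p_v,\cdot)+y_v\ell$$
for a bilinear form $B$ and a linear form $\ell$. Each $B+h_U\otimes\ell$ is symmetric by Lemma \ref{lem:rigid}, and $\ell\neq0$ by the choice of $m$. It follows that $h_U-h_{U'}$ is a nonzero multiple of $\ell$ whenever $U\neq U'$. Thus every vertex $v$ lying in two members satisfies $\ell(p_v)=0$, and there are at most $d-1$ such vertices. This gives $\sum|U|\leq|W|+(k-1)(d-1)$, that is, $s\geq k-1\geq2$, a contradiction.
\end{proof}

\begin{cor}\label{cor:small}
If $t\leq8$, a reduced family has at most three members. If $t\leq12$, it has at most five members, and at most three of them have more than $d+2$ vertices.
\end{cor}

\section{The Clique Matroid}

In this section, we use the spaces $\Sigma(\cU)$ to build a matroid whose dependencies are present in every abstract rigidity matroid. The result is the following.

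\begin{thm}\label{thm:clique}
Let $d\geq1$ and $d+1\leq n\leq d+13$. There is a unique maximal abstract $d$-rigidity matroid $\cM$ on $K_n$. Its rank function is
$$r_\cM(G)=\min_{\cU}\left\{|G\cup K(\cU)|-\sum_{U\in\cU}\binom{|U|-d}{2}\right\},$$
where $\cU$ runs over all admissible families. The minimum is attained by a family with at most five members.
\end{thm}

It is convenient to allow all families at first, and to work with nullity in place of rank.

\begin{defn}
The \emph{clique nullity} of a graph $G\subseteq K(V)$ is
$$\nu(G)=\max_{\cU}\big\{\dim\Sigma(\cU)-|K(\cU)\setminus G|\big\},$$
where $\cU$ runs over all families of subsets of $V$.
\end{defn}

\begin{lemma}\label{lem:attain}
The maximum defining $\nu(G)$ is attained by a reduced family.
\end{lemma}

\begin{proof}
Take a maximizing family $\cU$ with as few members as possible. A set with at most $d+1$ vertices carries no nonzero stress, so $\cU$ has no such member. Suppose that a set $W$ containing two members is rigid in $K(\cU)$, and replace all members contained in $W$ by $W$ itself. Each new edge $e\in K(W)\setminus K(\cU)$ lies in the support of a stress in $\Sigma(W)$ that is supported on $K(\cU)\cup\{e\}$. These stresses are linearly independent modulo $\Sigma(\cU)$. So the new family is also maximizing, and it has fewer members.
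\end{proof}

The main point is the supermodularity of $\nu$. For this we must understand stresses that decompose along two different families. The following notation will be used for such decompositions.

Suppose that $\omega=\sum\omega_i$ with $\omega_i\in\Sigma(U_i)$, and that the sum of the $D(U_i)$ is direct. Let $X_i\subseteq D(U_i)$ be the column space of $\omega_i$. Then $\omega_i$ is a nondegenerate element of $\bigwedge^2X_i$, so the column space of $\omega$ is $X=\bigoplus X_i$. We regard $\omega$ as an isomorphism $X^*\to X$. The projection $P_i$ of $X$ onto $X_i$ satisfies
$$P_i\omega=\omega_i=\omega P_i^*.$$
In other words, $P_i$ is self-adjoint for the operation $T\mapsto\omega T^*\omega^{-1}$. This operation reverses products and preserves ranks.

\begin{lemma}\label{lem:commute}
Suppose that $|U_1\cap U_2|<d$ and $|U_3\cap U_4|<d$, and that
$$\omega=\omega_1+\omega_2=\omega_3+\omega_4,\qquad\omega_i\in\Sigma(U_i).$$
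Let $P$ be the projection of $X=X_1\oplus X_2$ onto $X_1$, and let $R$ be the projection of $X=X_3\oplus X_4$ onto $X_3$. Then $PR=RP$.
\end{lemma}

\begin{proof}
Let $Y$ be the image of
$$PR-RP=PR(1-P)-(1-P)RP.$$
The first term on the right kills $X_1$ and maps $X_2$ to $X_1$. The second kills $X_2$ and maps $X_1$ to $X_2$. They are adjoint to each other, so they have the same rank $m$. Hence $Y=Y_1\oplus Y_2$, where $Y_i\subseteq X_i$ has dimension $m$. Exchanging $P$ and $R$ gives $Y=Y_3\oplus Y_4$ in the same way, again with summands of dimension $m$. We must show that $m=0$.

Let $Q$ be the set of vertices that lie in at least three of the four sets $U_i$. We claim that $Y\subseteq D(Q)$. Let $v\notin Q$. If $v$ lies outside $U_1\cup U_2$ or outside $U_3\cup U_4$, then every vector of $X$ vanishes at $v$. Otherwise $v$ lies in exactly one of $U_1,U_2$ and in exactly one of $U_3,U_4$. Then each of $P$ and $R$ multiplies the $v$th coordinate by a constant, which is $0$ or $1$. So every vector in the image of their commutator vanishes at $v$, proving the claim.

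Suppose that $m>0$, and put $N=\dim D(Q)=|Q|-d$. The sets $Q_i=Q\setminus U_i$ are pairwise disjoint, and the hypotheses give
$$|Q_1|+|Q_2|\geq N+1,\qquad |Q_3|+|Q_4|\geq N+1.$$
Write a basis of $D(Q)$ as the rows of an $N\times|Q|$ matrix. This identifies $D(Q)$ with $\cc^N$, and the $v$th column $g_v$ with the $v$th coordinate function. For $v\in Q_i$, the linear form $g_v$ vanishes on $Y_i$.

We finish with a parameter count, of the kind used for general representations of quivers \cite{Schofield1992}. The choices of a $2m$-dimensional subspace of $\cc^N$ together with four $m$-dimensional subspaces of it form a projective variety of dimension
$$2m(N-2m)+4m^2=2mN.$$
Because the $Q_i$ are disjoint, each choice imposes $m\sum_i|Q_i|\geq2m(N+1)$ independent linear conditions on the matrix $(g_v)$. The matrices that admit such a choice therefore form a proper closed subset, defined over $\qq$ and invariant under row operations. But $D(Q)$ is the kernel of a generic $d\times|Q|$ matrix, so it lies in no proper subvariety of the Grassmannian defined over $\qq$. This is a contradiction.
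\end{proof}

For two families, let $\cA\wedge\cB=\{A\cap B \mid A\in\cA,\ B\in\cB\}$. Note that $K(\cA\wedge\cB)=K(\cA)\cap K(\cB)$.

\begin{lemma}\label{lem:intersect}
If $t\leq12$ and the families $\cA$ and $\cB$ are reduced, then
$$\Sigma(\cA)\cap\Sigma(\cB)=\Sigma(\cA\wedge\cB).$$
\end{lemma}

\begin{proof}
The right side is contained in the left. For the converse, write
$$\omega=\sum_{A\in\cA}\omega_A=\sum_{B\in\cB}\omega'_B,$$
with column spaces $X=\bigoplus X_A=\bigoplus X'_B$. We are free to change $\omega$ by elements of $\Sigma(\cA\wedge\cB)$. Call a set \emph{small} if it has $d+2$ vertices, and \emph{large} if it has more.

If $A$ is small and $\omega_A\neq0$, then $X_A$ is all of the two-dimensional space $D(A)$. Thus $D(A)\subseteq\sum_BD(B)$, and $A$ lies in some $B$ by Lemma \ref{lem:reduced}(2). So $\omega_A\in\Sigma(\cA\wedge\cB)$. After subtracting these terms, we may assume that $\omega_A=0$ for all small $A$.

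Now let $B$ be small with $\omega'_B\neq0$. In the same way, $B$ lies in some $A$. This $A$ is large, because $X_A=X\cap D(A)$ contains $D(B)$ and so is nonzero. Hence we can subtract all these $\omega'_B$ without changing the terms indexed by small members of $\cA$. We may therefore discard the small members of both families.

By Corollary \ref{cor:small}, each family now has at most three members. Let $P_A$ and $R_B$ be the projections of $X$ onto $X_A$ and $X'_B$. Suppose that $A$ meets the union of the other members of $\cA$ in fewer than $d$ vertices, and likewise for $B$. Applying Lemma \ref{lem:commute} to $A$, $B$, and these two unions shows that $P_A$ and $R_B$ commute. By Lemma \ref{lem:reduced}(3), this covers all but at most one member of each family. Since $\sum P_A=\sum R_B=1$, every $P_A$ commutes with every $R_B$.

Each $P_AR_B$ is now self-adjoint, so $P_AR_B\omega$ is skew-symmetric. Its columns lie in $D(A)\cap D(B)=D(A\cap B)$. Hence $\omega=\sum_{A,B}P_AR_B\omega$ belongs to $\Sigma(\cA\wedge\cB)$.
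\end{proof}

The last ingredient compares these linear spaces with an arbitrary abstract rigidity matroid, which need not be representable.

\begin{lemma}\label{lem:forced}
Let $U_1,\ldots,U_k$ be subsets of $V$, with $k\leq7$, such that the sum of the $D(U_i)$ is direct. Let $G=\bigcup_iK(U_i)$. Then every abstract $d$-rigidity matroid $M$ satisfies $\nul_M(G)\geq\sum_i\dim\Sigma(U_i)$.
\end{lemma}

\begin{proof}
We use induction on the size of $W=\bigcup_iU_i$. If every vertex of $W$ lies in at least four of the sets, then any two vertices lie in a common one. In that case $G=K(W)$, so $\nul_M(G)=\nul_\cH(G)$ by Lemma \ref{lem:chordal}, and the inequality is clear.

Otherwise, choose $v\in W$ lying in at most three of the sets. Let $S$ be the union of the cliques $K(U_i)$ with $v\in U_i$. Write $G-v$ and $S-v$ for the graphs obtained by deleting the edges at $v$. By supermodularity,
$$\nul_M(G)\geq\nul_M(G-v)+\nul_M(S)-\nul_M(S-v).$$
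Both $S$ and $S-v$ are chordal, so the last difference can be computed in $\cH$. There it is the dimension of the space of $v$th columns of the stresses supported on $S$.

For $v\in U_i$, taking the $v$th column maps $\Sigma(U_i)$ into $D(U_i)$, with kernel $\Sigma(U_i\setminus\{v\})$. Since the sum of the $D(U_i)$ is direct, we get
$$\nul_M(S)-\nul_M(S-v)\geq\sum_i\big(\dim\Sigma(U_i)-\dim\Sigma(U_i\setminus\{v\})\big).$$
The induction hypothesis for the sets $U_i\setminus\{v\}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clique}]
Here $t\leq12$. We first show that $\nu$ is the nullity function of a matroid. Since $\dim\Sigma(\cU)\leq|K(\cU)|$, we have $\nu(\emptyset)=0$. Adding an edge to $G$ increases $\nu(G)$ by $0$ or $1$. Given graphs $G$ and $H$, choose reduced families $\cA$ and $\cB$ attaining $\nu(G)$ and $\nu(H)$. By Lemma \ref{lem:intersect},
$$\dim\Sigma(\cA\cup\cB)+\dim\Sigma(\cA\wedge\cB)=\dim\Sigma(\cA)+\dim\Sigma(\cB).$$
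Checking one edge at a time gives
\begin{multline*}
|K(\cA\cup\cB)\setminus(G\cup H)|+|K(\cA\wedge\cB)\setminus(G\cap H)|\\
\leq|K(\cA)\setminus G|+|K(\cB)\setminus H|.
\end{multline*}
Subtracting shows that $\nu(G\cup H)+\nu(G\cap H)\geq\nu(G)+\nu(H)$. Thus $|G|-\nu(G)$ is the rank function of a matroid $\cM$. The stated formula follows from Lemmas \ref{lem:attain} and \ref{lem:reduced}(1) and Corollaries \ref{cor:admissible} and \ref{cor:small}.

Let $M$ be any abstract $d$-rigidity matroid, and let $\cU$ be a reduced family attaining $\nu(G)$. It has at most five members, so Lemma \ref{lem:forced} gives
$$\nul_M(G)\geq\nul_M(K(\cU))-|K(\cU)\setminus G|\geq\nu(G).$$
Hence $M\preceq\cM$.

In particular $\nu\leq\nul_\cH$, and the family $\{U\}$ shows that equality holds on every complete graph $K(U)$. So $\cM$ has the same rank as $\cH$, and each copy of $K_{d+2}$ is dependent in $\cM$ while its proper subsets are independent. Therefore $\cM$ is itself an abstract $d$-rigidity matroid.
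\end{proof}

\section{Complete Bipartite Circuits}

In this section, we pass to dual matroids and decide the conjecture of Jackson and Tanigawa. Let $\cX_t$ be the set of all copies in $K_n$ of the graphs $K_{a,b}$ with $a,b\geq1$ and $a+b=t+2$. An \emph{$\cX_t$-matroid} is a matroid on the edges of $K_n$ in which every member of $\cX_t$ is a circuit.

\begin{thm}\label{thm:bipartite}
Let $t\geq0$ and $n\geq t+1$. There is a unique maximal $\cX_t$-matroid on $K_n$ if and only if $t\leq8$ or $n\leq t+2$. For $t\leq8$ and $n\geq t+2$, it is the dual of the matroid $\cM$ of Theorem \ref{thm:clique} in dimension $d=n-t-1$.
\end{thm}

As before, we assume that $d=n-t-1\geq1$ until the final proof. For the positive part, we bound ranks by repeatedly deleting an edge that lies in a prescribed circuit. This is the weak saturation argument used in \cite{Kalai1985,CJT2,JT2024}.

\begin{lemma}\label{lem:saturate}
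If $G$ is chordal and $N$ is an $\cX_t$-matroid, then
$$r_N(\overline G)\leq\binom{t+1}{2}-\nul_\cH(G).$$
In particular, $N$ has rank at most $\binom{t+1}{2}$.
\end{lemma}

\begin{proof}
Order the vertices so that the earlier neighbors of each $v_i$ form a clique. Move the edges of $\overline G$ into $G$ one at a time, in the order of their later endpoints. The clique property of the ordering is preserved throughout.

Consider the moment just before $v_jv_i$ is moved, where $j<i$, and let $S$ be the current set of earlier neighbors of $v_i$. Then $S$ separates $v_i$ from $v_j$ in the current graph. Indeed, a shortest path between them avoiding $S$ would have to use a vertex later than $v_i$. The two path neighbors of its latest vertex would be adjacent, giving a shorter path.

If $|S|\leq d-1$, enlarge $S$ to a set of exactly $d-1$ vertices avoiding $v_i$ and $v_j$. The remaining $t+2$ vertices split into two parts, one containing $v_i$ and the other $v_j$, with no current edges between them. So $v_jv_i$ lies in a member of $\cX_t$ inside the current complement, and moving it does not lower the rank of the complement.

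Hence $r_N(\overline G)$ is at most the number of steps with $|S|\geq d$. By Lemma \ref{lem:chordal}, this number is
\[\sum_i(i-1-d)_+-\sum_i(b_i-d)_+=\binom{t+1}{2}-\nul_\cH(G).\qedhere\]
\end{proof}

For $t\leq8$ every reduced family has a chordal union. The negative part comes from a ring of four cliques, which first fits when $t=9$.

\begin{defn}
Suppose that $t\geq9$ and $d\geq2$. Partition $V$ into a set $C$ of size $d-2$, four \emph{pins} $c_1,\ldots,c_4$, and sets $I_1,\ldots,I_4$ of size at least two with $|I_1|+|I_2|=\lfloor(t-1)/2\rfloor$. This is possible because the $I_i$ have $t-1\geq8$ vertices in total. With indices modulo four, the \emph{ring} is the graph
$$\Gamma=\bigcup_{i=1}^4K\big(C\cup\{c_i,c_{i+1}\}\cup I_i\big).$$
\end{defn}

\begin{ex}
When $t=9$ and $d=2$, the ring consists of four copies of $K_4$ on twelve vertices, with consecutive copies sharing one vertex. It has $24$ edges, so $\overline\Gamma$ has $42$. The largest member of $\cX_9$ is $K_{5,6}$, with $30$ edges, and the dual of an abstract $2$-rigidity matroid on $K_{12}$ has rank $45$. We will see that $\overline\Gamma$ is dependent in every $\cX_9$-matroid of rank $45$, but is a basis of an $\cX_9$-matroid of rank $42$. \qed
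\end{ex}

\begin{lemma}\label{lem:ring}
The graph $\overline\Gamma$ is dependent in the dual of every abstract $d$-rigidity matroid. In $\cH^*$ it is both a circuit and a flat.
\end{lemma}

\begin{proof}
The subgraph $\Gamma_0$ induced on $C$ and the pins is $K_{d+2}$ minus the two edges $c_1c_3$ and $c_2c_4$. In any abstract $d$-rigidity matroid, its rank is one less than the rank of that $K_{d+2}$. Each vertex of the sets $I_i$ adds $d$ to the rank, by Lemma \ref{lem:chordal}. Thus $\Gamma$ has rank $dn-\binom{d+1}{2}-1$. It does not span, so its complement is dependent in the dual.

We next show that $\Gamma$ is closed in $\cH$. The same count shows that adding $c_1c_3$ or $c_2c_4$ increases the rank. For the other edges, choose a motion $m$ of $\Gamma_0$ that violates the equation of $c_1c_3$, with coefficients in the field generated by the positions of the vertices of $\Gamma_0$. On the clique $C\cup\{c_i,c_{i+1}\}$ it is given by a symmetric form $B_i$. Extend it to a motion of $\Gamma$ by putting $m_x=B_i(p_x,\cdot)$ for $x\in I_i$.

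No $B_i$ gives the value of $m$ at a third pin. If it did, it would also give the value at the fourth pin, which is determined by its $d$ neighbors in $\Gamma_0$. Then $m$ would satisfy the equation of $c_1c_3$. In particular, the four forms $B_i$ are distinct.

Every remaining edge of $\overline\Gamma$ has the form $xy$, where $x\in I_i$, and $y$ is either a pin other than $c_i,c_{i+1}$ or a vertex of some $I_j$ with $j\neq i$. In both cases the linear form $m_y-B_i(p_y,\cdot)$ is nonzero. For a pin this was just shown, and for $y\in I_j$ it holds because $B_j\neq B_i$ and $p_y$ is generic. This form does not depend on the generic vector $p_x$, so it does not vanish at $p_x$. That is, $m_y(p_x)\neq m_x(p_y)$, and $xy$ is not in the closure of $\Gamma$.

Thus $\Gamma$ is a hyperplane of $\cH$, and $\overline\Gamma$ is a circuit of $\cH^*$. Finally, each of the four cliques has at least $d+2$ vertices. So $\Gamma$ is a union of circuits of $\cH$, and $\overline\Gamma$ is a flat of $\cH^*$.
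\end{proof}

Recall that if a set is both a circuit and a hyperplane of a matroid, then declaring it to be a basis produces a new matroid, its \emph{relaxation}, in which all other circuits remain circuits \cite[Section 1.5]{Oxley}. Relaxation was used by Tyomkyn \cite{Tyomkyn2026}, and competing matroids of low rank were used in \cite{JT2025,BT2026}, to disprove other maximality statements. We combine these two devices.

\begin{proof}[Proof of Theorem \ref{thm:bipartite}]
If $n=t+1$, then $\cX_t$ is empty and the free matroid is the unique maximal element. If $n=t+2$, then $\cX_t$ is the set of all circuits of the cocycle matroid of $K_n$, so that matroid is the unique maximal element.

Suppose that $t\leq8$ and $n\geq t+2$. By Theorems \ref{thm:axioms} and \ref{thm:clique}, $\cM^*$ is an $\cX_t$-matroid. Let $N$ be any $\cX_t$-matroid, let $G$ be a graph, and choose a reduced family $\cU$ attaining $\nu(G)$. It has at most three members by Corollary \ref{cor:small}, so $K(\cU)$ is chordal. By Lemma \ref{lem:saturate} and (\ref{eq:dual}),
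\begin{align*}
r_N(\overline G)&\leq r_N\big(\overline{K(\cU)}\big)+|K(\cU)\setminus G|\\
&\leq\binom{t+1}{2}-\dim\Sigma(\cU)+|K(\cU)\setminus G|\\
&=\binom{t+1}{2}-\nu(G)\ =\ r_{\cM^*}(\overline G).
\end{align*}
Hence $N\preceq\cM^*$, as required.

Now suppose that $t\geq9$ and $n\geq t+3$, and let $z=|\overline\Gamma|$. The graph $\overline\Gamma$ contains all edges between $I_1\cup I_2$ and $I_3\cup I_4$, two edges from each vertex of the $I_i$ to the pins, and two edges between pins. So
$$z\geq\left\lfloor\frac{(t-1)^2}{4}\right\rfloor+2t>\frac{(t+2)^2}{4},$$
and every member of $\cX_t$ has fewer than $z$ edges. By Lemma \ref{lem:ring}, $\overline\Gamma$ is a circuit and a proper flat of $\cH^*$, of rank $z-1$. It is therefore a circuit-hyperplane of the truncation of $\cH^*$ to rank $z$. Let $N_0$ be the relaxation of this circuit-hyperplane. The members of $\cX_t$ are circuits of $\cH^*$, and they remain circuits under both operations. Thus $N_0$ is an $\cX_t$-matroid in which $\overline\Gamma$ is independent.

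The poset of $\cX_t$-matroids is finite, so a unique maximal element $N$ would satisfy both $\cH^*\preceq N$ and $N_0\preceq N$. By the first relation and Lemma \ref{lem:saturate}, $N$ would have rank exactly $\binom{t+1}{2}$. Every copy of $K_{1,t+1}$ is a circuit of $N$, so $N^*$ would be an abstract $d$-rigidity matroid by Theorem \ref{thm:axioms}. Then $\overline\Gamma$ would be dependent in $N$ by Lemma \ref{lem:ring}, contradicting $N_0\preceq N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGGL} J.~Brakensiek, M.~Dhar, J.~Gao, S.~Gopi, and M.~Larson. Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes. arXiv:2405.00778, 2024.

\bibitem{BT2026} D.~Bulavka and M.~Tancer. Maximal matroids and counterexamples. arXiv:2606.14663, 2026.

\bibitem{CJT1} K.~Clinch, B.~Jackson, and S.~Tanigawa. Abstract 3-rigidity and bivariate $C_2^1$-splines I: Whiteley's maximality conjecture. \emph{Discrete Anal.} (2022), Paper No.~2.

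\bibitem{CJT2} K.~Clinch, B.~Jackson, and S.~Tanigawa. Abstract 3-rigidity and bivariate $C_2^1$-splines II: Combinatorial characterization. \emph{Discrete Anal.} (2022), Paper No.~3.

\bibitem{GGJN} G.~Grasegger, H.~Guler, B.~Jackson, and A.~Nixon. Flexible circuits in the $d$-dimensional rigidity matroid. \emph{J. Graph Theory} {\bf 100} (2022), 315--330.

\bibitem{Graver1991} J.~E.~Graver. Rigidity matroids. \emph{SIAM J. Discrete Math.} {\bf 4} (1991), 355--368.

\bibitem{GSS} J.~Graver, B.~Servatius, and H.~Servatius. \emph{Combinatorial Rigidity}. Graduate Studies in Mathematics {\bf 2}, American Mathematical Society, 1993.

\bibitem{JT2024} B.~Jackson and S.~Tanigawa. Maximal matroids in weak order posets. \emph{J. Combin. Theory Ser. B} {\bf 165} (2024), 20--46.

\bibitem{JT2025} B.~Jackson and S.~Tanigawa. Symmetric tensor matroids, dual rigidity matroids, and the maximality conjecture. arXiv:2503.14780, 2025.

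\bibitem{Kalai1985} G.~Kalai. Hyperconnectivity of graphs. \emph{Graphs Combin.} {\bf 1} (1985), 65--79.

\bibitem{Nguyen2010} V.-H.~Nguyen. On abstract rigidity matroids. \emph{SIAM J. Discrete Math.} {\bf 24} (2010), 363--369.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. Second edition, Oxford University Press, 2011.

\bibitem{Schofield1992} A.~Schofield. General representations of quivers. \emph{Proc. London Math. Soc.} (3) {\bf 65} (1992), 46--64.

\bibitem{Tyomkyn2026} M.~Tyomkyn. Generic tensor products are not maximal. arXiv:2610.37616, 2026.

\bibitem{Whiteley1989} W.~Whiteley. A matroid on hypergraphs, with applications in scene analysis and geometry. \emph{Discrete Comput. Geom.} {\bf 4} (1989), 75--95.

\bibitem{Whiteley1996} W.~Whiteley. Some matroids from discrete applied geometry. In \emph{Matroid Theory}, Contemp. Math. {\bf 197}, American Mathematical Society, 1996, 171--311.

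\end{thebibliography}
\end{document}
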